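\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sI}{{\mathscr I}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\setminus}{\smallsetminus}

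\begin{document}
\title{The monodromy conjecture for wide Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 11S40, 32S40}
\keywords{Monodromy conjecture, Igusa zeta function, Schubert variety.}

\begin{abstract}
We prove Igusa's monodromy conjecture for the Schubert varieties of
$k$-planes in $n$-space defined by any number of incidence conditions with
subspaces whose dimensions differ by at least $\min(k,n-k)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be the Grassmannian of $k$-planes in $n$-space, and let
$V_1\subset\dots\subset V_n$ be the coordinate flag. Given integers
$m_1<\dots<m_r$ and $a_1,\dots,a_r$, the conditions
\begin{equation}\label{eq:conditions}
\dim(W\cap V_{m_c})\geq a_c,\qquad c=1,\dots,r,
\end{equation}
cut out a Schubert variety $\Omega\subset X$. The pair $(X,\Omega)$ has an
arithmetic invariant, the Igusa zeta function, which counts points of $\Omega$
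modulo prime powers. It also has a topological invariant, the monodromy of
Verdier \cite{verdier}. The \emph{monodromy conjecture}
\cite{igusa,denef,vv} predicts that every pole $s_0$ of the zeta function
yields an eigenvalue $\exp(2\pi i\Re s_0)$ of the monodromy. Schubert
varieties are a natural test of this prediction, on several counts:

\begin{itemize}
\item For $r=1$ the variety $\Omega$ is locally a generic determinantal
variety. Its arcs were studied by Docampo \cite{docampo}. The conjecture was
proved for maximal minors, in its strong form, by L\H{o}rincz, Raicu, Walther
and Weyman \cite{lrww}, and for minors of any size by Chen and Zuo
\cite{chen-zuo}.
\item For general $r$, Docampo and Nigro \cite{docampo-nigro} stratified the
arcs on $X$ by plane partitions, and expressed the log canonical threshold of
$(X,\Omega)$ as the value of a linear program. This locates the rightmost
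pole. The conjecture concerns all the poles.
\item Other classes for which the conjecture is known include ideals in two
variables \cite{vv}, monomial ideals \cite{hmy}, and hyperplane arrangements
\cite{bmt,davis-yang}. The ideals of Schubert varieties are equally explicit,
but they are generated by overlapping minors of different sizes, and their
candidate poles are subject to cancellation.
\end{itemize}

\subsection{}
We call $\Omega$ \emph{wide} if
\[
m_{c+1}-m_c\geq\min(k,n-k)\qquad\text{for } 1\leq c<r.
\]
No restriction is placed on $r$ or on the $a_c$. Every $\Omega$ with $r=1$ is
wide, and for fixed $k$ the proportion of Schubert varieties that are wide
tends to $1$ as $n\to\infty$. We prove the monodromy conjecture for all wide
$\Omega$, locally at every point and over every nonarchimedean local field
(Theorem~\ref{mainthm}). In particular it holds for any sum of ideals of minors
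of nested blocks of columns in a generic matrix with $k$ rows, provided that
each block has at least $k$ more columns than the one before
(Corollary~\ref{cor:matrices}). We know of no earlier result that allows an
arbitrary number of conditions.

\subsection{}
The analysis of the poles, which occupies
sections~\ref{s:setup}--\ref{s:monomial}, applies to every Schubert variety in
$X$. Wideness is used only in Lemma~\ref{lem:realize}, to find room in $X$ for
a certain monomial ideal. We have not been able to do without it, and the
conjecture remains open for general Schubert varieties that are not wide. We
also make no claim about the strong form of the conjecture, which asks for
roots of the Bernstein--Sato polynomial.

\subsection{}
The proof begins with the fact that $X$ is a cone transversally to each
Schubert cell; compare \cite{macpherson-procesi}. A $p$-adic point near a cell
can be magnified until it lies near a larger cell, and then magnified again.
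The cells met along the way record its shape at successive scales, and they
form a Markov chain. (A related chain, which runs along the flag instead,
appears in work of Van Peski \cite{vanpeski}.) The zeta function is
obtained from an eigenvector of a triangular transfer matrix $A$. Every chain in
the Bruhat order then contributes candidate poles, and we must decide which
chains matter.

\subsection{}
For this we deform $A$ by attaching a parameter to each basis vector. Permuting
the parameters between two consecutive $m_c$ changes $A$ only by conjugation.
This forces a Jordan block of $A$ to join two cells in a very special relative
position, and only chains made of such steps can produce a pole. A chain of
this kind describes $k$ lines that degenerate independently of one another.
Sums of $k$ independent lines form the fixed locus of a torus, and on this
locus the ideal of $\Omega$ is monomial. The pole determines a facet of the
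Newton polyhedron, and localization turns the facet into an eigenvalue.

Several ingredients have well-known models. The conjugating matrices are the
intertwining operators of the unramified principal series \cite{casselman}.
The passage from pairs to chains imitates the linkage principle for Verma
modules \cite{bgg}. Cancellations similar to ours occur in the work of Feigin
and Makhlin on Gelfand--Tsetlin polytopes \cite{feigin-makhlin}, and facets of
the Newton polyhedron are the basis of the treatment of monomial ideals in
\cite{hmy}.

\subsection{}
Section~\ref{s:setup} fixes notation and defines the zeta function.
Section~\ref{s:transfer} introduces $A$ and its symmetries. In
section~\ref{s:resonance} we determine which pairs of cells can support a
Jordan block, and in section~\ref{s:linkage} we attach a chain of such pairs to
each pole. Section~\ref{s:monomial} converts the chain into a monomial ideal.
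The eigenvalue is produced in section~\ref{s:monodromy}.

\section{Notation and the zeta function $Z$}\label{s:setup}

\subsection{}\label{ss:cells}
Write $[n]=\{1,\dots,n\}$, and let $\cB$ be the set of $k$-element subsets of
$[n]$. For $I\in\cB$ put $d_m(I)=|I\cap[m]|$. We write $I\leq J$ if
$d_m(I)\geq d_m(J)$ for all $m$. The largest element is
$I_\infty=\{n-k+1,\dots,n\}$, and we set
\[
\ell(I)=\sum_{i\in I_\infty}i-\sum_{i\in I}i.
\]

Let $e_1,\dots,e_n$ be the standard basis, let $W_I$ be the span of
$\{e_i\mid i\in I\}$, and let $B\subset\GL_n$ be the upper triangular group.
The Schubert cell $C_I=BW_I$ consists of the $W$ with
$\dim(W\cap V_m)=d_m(I)$ for all $m$. It lies in the closure of $C_J$ exactly
when $I\leq J$.

Let $U_I\subset X$ be the affine space of planes with a basis
$e_i+\sum_{j\notin I}x_{ij}e_j$, $i\in I$. Let $M_I\subset U_I$ be the subspace
where $x_{ij}=0$ for $j<i$. This is the opposite Schubert cell, of dimension
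$\ell(I)$. It meets $C_J$ only if $I\leq J$, and it meets $C_I$ only in $W_I$.
There is a unipotent subgroup $N_I\subset B$ for which the action map
$N_I\times M_I\to U_I$ is an isomorphism. All of this is valid over $\Z$.

\subsection{}
We refer to the conditions \eqref{eq:conditions} by their indices $c\in[r]$. We
assume that none is vacuous or impossible, that is,
$\max(0,m_c+k-n)<a_c\leq\min(k,m_c)$. Put
\[
\alpha_c(I)=\max\bigl(0,\;d_{m_c}(I)-a_c+1\bigr),\qquad
\alpha(I)=(\alpha_1(I),\dots,\alpha_r(I)).
\]
Then $\alpha(I_\infty)=0$.

Let $\sI_c$ be the ideal sheaf of minors of size $k-a_c+1$ of the tautological
map $W\to V_n/V_{m_c}$. It is invariant under the stabilizer of $V_{m_c}$. By
Laplace expansion it is also generated by the Pl\"ucker coordinates $p_J$ with
$d_{m_c}(J)<a_c$. The sum $\sI=\sum_c\sI_c$ is the ideal of the reduced
variety $\Omega$ \cite{ramanathan}.

\begin{lemma}\label{lem:cone}
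The restriction of $\sI_c$ to $M_I$ is generated by homogeneous polynomials of
degree $\alpha_c(I)$.
\end{lemma}

\begin{proof}
Consider the matrix of $W\to V_n/V_{m_c}$, with rows indexed by $I$. The
columns indexed by $I\setminus[m_c]$ contain an identity matrix in the
corresponding rows, and zeros elsewhere. Hence $\sI_c$ is generated by the
minors of size $\alpha_c(I)$ of the block $(x_{ij})_{i\leq m_c<j}$.
\end{proof}

\subsection{}
Let $K$ be a nonarchimedean local field with ring of integers $\fo$,
uniformizer $\varpi$, and residue field $\F_q$. For $W\in X(\fo)$ let $v_c(W)$
be the order of $\sI_c$ at $W$. It is finite almost everywhere, and the order
of $\sI$ is $\min_c v_c$. A \emph{residue disc} is a fiber of
$X(\fo)\to X(\F_q)$, with its natural measure scaled to have mass one.
Integrating over the residue disc of $W_I$, we define
\[
Z_I(s)=\int q^{-s\min_c v_c(W)}\,dW,\qquad
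F_I(T)=\int T_1^{v_1(W)}\cdots T_r^{v_r(W)}\,dW.
\]
The first is the local Igusa zeta function of $(X,\Omega)$. The second is a
power series in $T=(T_1,\dots,T_r)$. Since the $v_c$ are $B(\fo)$-invariant,
the residue disc of any point of $C_I(\F_q)$ gives the same integrals. In
particular the global zeta function is a linear combination of the $Z_I$.

\section{The transfer matrix $A$}\label{s:transfer}

\subsection{}
For $I,J\in\cB$ let $Q_{IJ}$ be the number of $\F_q$-points of $M_I\cap C_J$.
These numbers are parabolic versions of the $R$-polynomials of \cite{kl}. We
call a matrix indexed by $\cB$ \emph{triangular} if its $(I,J)$ entry vanishes
unless $I\leq J$. Thus $Q$ is triangular, with ones on the diagonal.

\begin{proposition}\label{prop:recursion}
We have $F_{I_\infty}=1$ and
\[
F_I=q^{-\ell(I)}\,T^{\alpha(I)}\sum_{J}Q_{IJ}F_J.
\]
\end{proposition}

\begin{proof}
On $U_I(\fo)=N_I(\fo)\times M_I(\fo)$ the function
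$T^{v}=\prod T_c^{v_c}$ depends only on the second factor. So its average over
a residue disc of $M_I$ equals its average over the residue disc of $X$ at the
same point. In particular $F_I$ is the average of $T^v$ over
$\varpi M_I(\fo)$. By Lemma~\ref{lem:cone} this is $T^{\alpha(I)}$ times the
average over $M_I(\fo)$. Now $M_I(\fo)$ consists of $q^{\ell(I)}$ residue
discs, and $Q_{IJ}$ of them lie over $C_J$. Finally, each $\sI_c$ is the unit
ideal at $W_{I_\infty}$.
\end{proof}

\subsection{}\label{ss:deform}
Let $\T$ be the complex torus with coordinates $T_1,\dots,T_r,y_1,\dots,y_n$.
Define characters $\lambda_I$ and a triangular matrix $A=A(T,y)$ by
\[
\lambda_I=T^{\alpha(I)}\prod_{i\in I}y_i,\qquad A_{IJ}=\lambda_IQ_{IJ}.
\]
The eigenvalues $\lambda_J$ are distinct as functions on $\T$. Let $\rho_J$ be
the eigenvector for $\lambda_J$ with $\rho_J(J)=1$. Its component $\rho_J(I)$
vanishes unless $I\leq J$, and for $I<J$ we have
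\begin{equation}\label{eq:eigenvector}
\rho_J(I)=\frac{1}{\lambda_J-\lambda_I}\sum_{I<I'\leq J}A_{II'}\,\rho_J(I').
\end{equation}
At $y^\circ=(q,q^2,\dots,q^n)$ the ratio $\lambda_I/\lambda_{I_\infty}$ is
$q^{-\ell(I)}T^{\alpha(I)}$. Proposition~\ref{prop:recursion} therefore says
that
\begin{equation}\label{eq:F-rho}
F_I(T)=\rho_{I_\infty}(I)\big|_{y=y^\circ}.
\end{equation}

For $E\subset[r]$ let $\T_E\subset\T$ be the subtorus where $T_c=1$ for all
$c\notin E$. Restricting to $\T_E$ amounts to discarding the conditions outside
$E$.

\begin{lemma}\label{lem:intertwiner}
Let $w$ be the transposition $(l,l+1)$, where $l\neq m_c$ for all $c\in E$.
There is a matrix $R(y)$, polynomial in $y$ and invertible at $y=(1,\dots,1)$,
such that
\[
R(y)\,A(T,y)=A(T,wy)\,R(y)\qquad\text{on }\T_E.
\]
\end{lemma}

\begin{proof}
We work with $\F_q$-points, and identify $\C^{\cB}$ with the space of
$B$-invariant functions on $X(\F_q)$. Then $(Qf)(I)$ is the sum of $f$ over
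$M_I$. Let $G=\GL_2(\F_q)$ act on $e_l,e_{l+1}$, and let $\Sigma$ be $q+1$
times the operator of averaging over $G$.

If $wI=I$, then $C_I$ and $M_I$ are $G$-stable. The other elements of $\cB$
come in pairs $I^-$, $I^+=wI^-$, with $l\in I^-$. For such a pair,
$C_{I^-}\cup C_{I^+}$ is one orbit of the parabolic group generated by $B$ and
$G$, and $|C_{I^+}|=q|C_{I^-}|$. Also $M_{I^-}\cup M_{I^+}$ is the disjoint
union of the $q+1$ translates of $M_{I^+}$ under $G$. Hence
$(Q\Sigma f)(I^+)=(Qf)(I^-)+(Qf)(I^+)$, and $(Q\Sigma f)(I^-)$ is $q$ times as
large. In other words $Q\Sigma=\Sigma'Q$, where on each pair
\[
\Sigma=\begin{pmatrix}1&q\\1&q\end{pmatrix},\qquad
\Sigma'=\begin{pmatrix}q&q\\1&1\end{pmatrix},
\]
and both operators are $q+1$ on the elements fixed by $w$.

Write $a=y_l$ and $b=y_{l+1}$. Put $R=(a-b)\Sigma+(qb-a)$ and
$R'=(a-b)\Sigma'+(qb-a)$, so that $QR=R'Q$. On each pair
\[
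R=\begin{pmatrix}(q-1)b&q(a-b)\\a-b&(q-1)a\end{pmatrix},\qquad
R'=\begin{pmatrix}(q-1)a&q(a-b)\\a-b&(q-1)b\end{pmatrix}.
\]
Let $\Lambda(T,y)$ be the diagonal matrix of the $\lambda_I$. Since
$\alpha_c(I^-)=\alpha_c(I^+)$ for $c\in E$, the matrices $\Lambda(T,y)$ and
$\Lambda(T,wy)$ restrict on each pair to the same multiple of
$\operatorname{diag}(a,b)$ and $\operatorname{diag}(b,a)$. Multiplying out
gives $R\Lambda(T,y)=\Lambda(T,wy)R'$, and the identity follows from
$A=\Lambda Q$. At $a=b=1$ the matrix $R$ is the scalar $q-1$.
\end{proof}

\section{Resonant pairs}\label{s:resonance}

\subsection{}\label{ss:resonant}
Fix $E\subset[r]$. For $I\neq J$ let $H_{IJ}\subset\T_E$ be the hypersurface
$\lambda_I=\lambda_J$. The exponents of the $y_i$ in $\lambda_I/\lambda_J$ are
$1$ on $I\setminus J$, are $-1$ on $J\setminus I$, and are $0$ elsewhere. It
follows that $H_{IJ}$ is a connected subtorus, and that for fixed $J$ these
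subtori are distinct. So at a general point of $H_{IJ}$ the eigenvalue
$\lambda_J$ of $A$ has multiplicity two. We say that the unordered pair
$\{I,J\}$ is \emph{$E$-resonant} if its eigenspace there is one-dimensional.

An incomparable pair is not resonant. Suppose that $I<J$. By
\eqref{eq:eigenvector}, the components $\rho_J(I')$ with $I'>I$ have no pole
along $H_{IJ}$. At a general point of $H_{IJ}$, an eigenvector with nonzero
$J$-component exists exactly when the sum in \eqref{eq:eigenvector} vanishes.
Thus \emph{$I<J$ is $E$-resonant if and only if the restriction of $\rho_J(I)$
to $\T_E$ has a pole along $H_{IJ}$.} In particular, resonance depends only on
the submatrix of $A$ indexed by the interval $[I,J]$.

\begin{lemma}\label{lem:product}
Let $I<J$. Suppose that $d_m(I)=d_m(J)$ for some $m$, and that $I$ and $J$
differ both inside and outside $[m]$. Then the pair is not $E$-resonant.
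\end{lemma}

\begin{proof}
The function $d_m$ is constant on $[I,J]$. So this interval is the product of
an interval of subsets of $[m]$ and an interval of subsets of
$[n]\setminus[m]$. Let $I',J'\in[I,J]$ and $W\in M_{I'}\cap C_{J'}$. Since
$\dim(W\cap V_m)=d_m(I')$, the block $(x_{ij})_{i\leq m<j}$ vanishes. Hence $W$
is the direct sum of a subspace of $V_m$ and a subspace of
$\langle e_{m+1},\dots,e_n\rangle$, and $Q_{I'J'}$ factors accordingly. The
characters $\lambda_{I'}$ factor as well, because on $[I,J]$ each $\alpha_c$
depends on only one of the two parts of $I'$.

The submatrix of $A$ is therefore a tensor product of two triangular matrices,
and $\rho_J$ is the tensor product of their eigenvectors. Its poles lie along
hypersurfaces $H_{I'J}$ for which $I'$ agrees with $J$ inside or outside $[m]$.
None of these is $H_{IJ}$.
\end{proof}

\begin{definition}\label{def:admissible}
Let $I<J$. A condition $c$ is a \emph{cut} of this pair if
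\[
d_{m_c}(I)>a_c-1>d_{m_c}(J).
\]
A \emph{move} is a pair $i<j$ in $[n]$, written $i\to j$. It \emph{crosses} $c$
if $i\leq m_c<j$. Call two moves \emph{adjacent} if they cross a common cut
that belongs to $E$. The pair $I<J$ is \emph{$E$-admissible} if there is a
bijection $I\setminus J\to J\setminus I$ that consists of moves and whose
adjacency graph is connected.
\end{definition}

A pair that differs by a single move is always admissible. An $E$-admissible
pair remains admissible when $E$ is enlarged.

\begin{proposition}\label{prop:admissible}
Every $E$-resonant pair $I<J$ is $E$-admissible.
\end{proposition}

\begin{proof}
If $c\in E$ is not a cut, then on $[I,J]$ the function $\alpha_c$ is either
zero or equal to $d_{m_c}-a_c+1$. In the first case $T_c$ does not occur in the
submatrix of $A$. In the second case it can be removed, up to a scalar factor,
by taking $T_cy_i$ as a new coordinate in place of $y_i$ for $i\leq m_c$. So
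the pair is still resonant for $E\setminus\{c\}$, and we may assume that all
elements of $E$ are cuts.

Let $n_1<\dots<n_t$ be the numbers $m_c$, $c\in E$, and put $n_0=0$ and
$n_{t+1}=n$. Let $w$ be a permutation of $[n]$ that preserves each interval
$(n_i,n_{i+1}]$. We claim that $\{wI,wJ\}$ is resonant. It suffices to treat an
adjacent transposition. Then $\lambda_{wI'}(T,wy)=\lambda_{I'}(T,y)$ for all
$I'$. Moreover the matrix $R$ of Lemma~\ref{lem:intertwiner} is invertible at a
general point of $H_{IJ}$, because $H_{IJ}$ is irreducible and contains the
identity. The claim follows. In particular $wI$ and $wJ$ are comparable.

Suppose that $t=0$. If $|I\setminus J|\geq2$, we can choose $w$ with
$1\in wI\setminus wJ$ and $2,3\in wJ\setminus wI$, and then $wI$ and $wJ$ are
incomparable. So $I$ and $J$ differ by a single move.

Suppose that $t\geq1$. Put $\delta_i=d_{n_i}(I)-d_{n_i}(J)$. This is positive
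for $1\leq i\leq t$, and it is unchanged by $w$. Hence $wI<wJ$ for all $w$.
Call the elements of $I\setminus J$ \emph{departures} and those of
$J\setminus I$ \emph{arrivals}, and let $b_i$ be the number of arrivals in
$(n_i,n_{i+1}]$. Choose $w$ to bring the arrivals to the front of each
interval. For $m=n_i+b_i$ we get
\[
0\leq d_m(wI)-d_m(wJ)=\delta_i-b_i.
\]
For $i=0$ this says that the first interval contains no arrivals. For $i=t$ it
says that the last interval contains no departures. For $0<i<t$ the inequality
is strict, by Lemma~\ref{lem:product} applied to $wI<wJ$.

Now go through the intervals from left to right. On reaching $(n_i,n_{i+1}]$
there are $\delta_i$ unmatched departures in $[n_i]$. Match $b_i$ of them with
the arrivals in this interval. Every move so obtained crosses a cut. Since
$b_i<\delta_i$ for $0<i<t$, any two consecutive cuts are crossed by a common
move. The adjacency graph is therefore connected.
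\end{proof}

\section{Poles and chains}\label{s:linkage}

\subsection{}
Proposition~\ref{prop:admissible} concerns general points of the $H_{IJ}$,
whereas many of these hypersurfaces can meet along $y=y^\circ$. We now deal
with such points.

Let $\tau\in(\C^\times)^r$, and put $E_\tau=\{c\mid\tau_c\neq1\}$. A
\emph{chain at $\tau$} consists of a set $E$ with
$E_\tau\subset E\subset[r]$ and a sequence
\[
I_1<\dots<I_g<I_{g+1}=I_\infty\qquad(g\geq0)
\]
such that each pair $I_j<I_{j+1}$ is $E$-admissible and
\begin{equation}\label{eq:on-shell}
\tau^{\alpha(I_j)}=q^{\ell(I_j)}\qquad\text{for all }j.
\end{equation}
To a chain we attach the rational function
\begin{equation}\label{eq:fraction}
\Phi=\prod_{c\in E}(1-T_c)\Big/
\prod_{j=1}^{g}\bigl(1-q^{-\ell(I_j)}T^{\alpha(I_j)}\bigr).
\end{equation}

\begin{proposition}\label{prop:linkage}
The function $F_I$ is a linear combination, with coefficients regular at
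$\tau$, of the functions $\Phi$ attached to chains at $\tau$ with $I\leq I_1$.
\end{proposition}

\begin{proof}
Let $\sO$ be the local ring of $\T$ at $\xi=(\tau,y^\circ)$. In this proof all
sets $E$ contain $E_\tau$, so that $\xi\in\T_E$. For $L<J$ write $L\prec_EJ$ if
$\lambda_L(\xi)=\lambda_J(\xi)$ and $L$ can be joined to $J$ by a sequence of
$E$-admissible pairs along which $\lambda(\xi)$ is constant. This relation is
transitive, and it persists when $E$ is enlarged. Define the ideal
\[
\fq_{LJ}=\Bigl(\,\prod_{c\in E}(1-T_c)\ \Bigm|\ L\prec_EJ\Bigr)\subset\sO.
\]
Up to units, its generators are squarefree monomials in the local parameters
$1-T_c$, $c\notin E_\tau$. It is the ideal of the union of those $\T_E$ for
which $L\not\prec_EJ$.

We claim that there is a triangular matrix $P$ over $\sO$, with ones on the
diagonal, such that $A'=P^{-1}AP$ satisfies $A'_{LJ}\in\fq_{LJ}$ for all $L<J$.
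We treat the pairs in order of increasing $\ell(L)-\ell(J)$. Conjugating by the
elementary matrix with entry $\phi$ in position $(L,J)$ adds
$\phi(\lambda_L-\lambda_J)$ to $A'_{LJ}$, and otherwise affects only pairs with
a larger difference. So it suffices to show that
\begin{equation}\label{eq:gauge}
A'_{LJ}\in\fq_{LJ}+(\lambda_J-\lambda_L),
\end{equation}
assuming that the pairs with a smaller difference have been treated. This is
trivial unless $\lambda_L(\xi)=\lambda_J(\xi)$, which we now assume.

Take any $E$ with $L\not\prec_EJ$, and restrict to $\T_E$. The eigenvector
$\rho'_J=P^{-1}\rho_J$ satisfies \eqref{eq:eigenvector} with $A'$ in place of
$A$. For $L<L'<J$ the product $A'_{LL'}\rho'_J(L')$ vanishes, since otherwise
the inductive hypothesis would give $L\prec_EL'\prec_EJ$. Thus
\[
\rho'_J(L)=A'_{LJ}/(\lambda_J-\lambda_L)\qquad\text{on }\T_E.
\]
The pair $L<J$ is not $E$-admissible, so it is not $E$-resonant by
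Proposition~\ref{prop:admissible}. By \ref{ss:resonant}, no component
$\rho_J(L')$ with $L'\geq L$ has a pole along $H_{LJ}$. Then neither does
$\rho'_J(L)$, and so $A'_{LJ}$ vanishes on
$\T_E\cap\{\lambda_L=\lambda_J\}$.

The function $\lambda_J-\lambda_L$ has a nonzero derivative at $\xi$ with
respect to some $y_i$. Together with the $1-T_c$, $c\notin E_\tau$, it is
therefore part of a regular system of parameters. Hence the right side of
\eqref{eq:gauge} is the ideal of the union of the subvarieties just considered.
This proves \eqref{eq:gauge} and the claim.

Expanding $\rho_{I_\infty}=P\rho'_{I_\infty}$ by means of
\eqref{eq:eigenvector} gives
\[
\rho_{I_\infty}(I)=\sum_{I\leq J_1<\dots<J_{h+1}=I_\infty}P_{IJ_1}
\prod_{j=1}^{h}\frac{A'_{J_jJ_{j+1}}}{\lambda_{I_\infty}-\lambda_{J_j}}.
\]
Write each numerator in terms of the generators of $\fq_{J_jJ_{j+1}}$. A
resulting term involves sets $E_j$ with $J_j\prec_{E_j}J_{j+1}$. Let $E$ be the
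union of $E_\tau$ and the $E_j$. The numerator of the term is divisible by
$\prod_{c\in E}(1-T_c)$, and the sequence $(J_j)$ can be refined to a chain at
$\tau$ with this set $E$. Refining only adds factors to the denominator in
\eqref{eq:fraction}. We conclude by setting $y=y^\circ$ and using
\eqref{eq:F-rho}.
\end{proof}

\subsection{}\label{ss:mu}
To pass from $F_I$ to $Z_I$, consider fractions whose numerator is a Laurent
polynomial in $T$ and whose denominator is a product of factors
$1-q^{-\ell(J)}T^{\alpha(J)}$ with $J\neq I_\infty$. Expand such a fraction by
geometric series, and apply the linear operation
\[
\mu(T^\nu)=t^{\min_c\nu_c}\qquad(\nu\in\Z^r).
\]
The result converges absolutely for $0<|t|<1+\varepsilon$, for some
$\varepsilon>0$. We have $\mu(T_1\cdots T_r\,f)=t\,\mu(f)$, and $Z_I(s)$ is the
value of $\mu(F_I)$ at $t=q^{-s}$.

Suppose that $f$ has a monomial numerator and $g$ factors in the denominator.
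Then $\mu(f)$ is a sum over $\Z_{\geq0}^g$. Split this sum according to the
first $c$ at which the minimum is attained. Each part is a generating function
of the lattice points in a rational polyhedron in $\R_{\geq0}^g$. It is
therefore a sum of fractions, each with at most $g$ factors $1-q^{-a}t^b$,
$a>0$, in the denominator. So $\mu(f)$ is rational, with poles of order at most
$g$ on $\C^\times$. This bound does not depend on the numerator.

\begin{proposition}\label{prop:pole}
Let $s_0$ be a pole of $Z_I$. Then there exist $\tau$ with
$\tau_1\cdots\tau_r=q^{-s_0}$, a chain at $\tau$ with $I\leq I_1$ and
$E\neq\varnothing$, and real numbers $u_1,\dots,u_g\geq0$, such that
\begin{equation}\label{eq:balance}
\sum_{j=1}^g u_j\,\alpha_c(I_j)\geq1\quad\text{for all }c\in[r],
\quad\text{with equality for }c\in E.
\end{equation}
\end{proposition}

\begin{proof}
Put $t_0=q^{-s_0}$, so that $|t_0|>1$. Consider the Laurent polynomials $f$
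such that $\mu(ff'F_I)$ is regular at $t_0$ for every Laurent polynomial $f'$.
They form a proper ideal. By \ref{ss:mu} it contains a power of
$T_1\cdots T_r-t_0$. Let $\tau$ be a zero of this ideal. Then
$\tau_1\cdots\tau_r=t_0$, and in particular $E_\tau\neq\varnothing$.

By Proposition~\ref{prop:linkage} there is an $f$ with $f(\tau)\neq0$ such that
$fF_I$ is a combination of functions $\Phi$ with Laurent polynomial
coefficients. This $f$ is not in our ideal. So for some chain at $\tau$ with
$I\leq I_1$, and some $b\in\Z^r$, the function $\mu(T^b\Phi)$ has a pole at
$t_0$. Explicitly, with $\nu(u)=b+\sum_ju_j\alpha(I_j)$,
\[
\mu(T^b\Phi)=\sum_{u\in\Z_{\geq0}^g}q^{-\sum u_j\ell(I_j)}
\sum_{E'\subset E}(-1)^{|E'|}\,t^{\min(\nu(u)+\mathbf 1_{E'})}.
\]
If $\nu_c(u)>\min\nu(u)$ for some $c\in E$, then adding $c$ to $E'$ or removing
it does not change the exponent of $t$, and the inner sum vanishes. Thus only
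points of the polyhedron
\[
\{u\in\R_{\geq0}^g\mid \nu_c(u)\leq\nu_{c'}(u)
\text{ for all }c\in E,\ c'\in[r]\}
\]
contribute. Fix $c\in E$. If $\nu_c$ were bounded on this polyhedron, then
$\mu(T^b\Phi)$ would be a Laurent polynomial. So the recession cone of the
polyhedron contains a vector $u$ with $\sum u_j\alpha_c(I_j)=1$. This vector
satisfies \eqref{eq:balance}.
\end{proof}

\section{The monomial ideal $\fa$}\label{s:monomial}

\subsection{}\label{ss:tracks}
Fix a pole $s_0$ and data as in Proposition~\ref{prop:pole}. For each $j$
choose moves for $I_j<I_{j+1}$ as in Definition~\ref{def:admissible}, and call
them the moves of \emph{step $j$}. Let $\cM$ be the disjoint union of these
sets of moves.

Every move in $\cM$ crosses some condition. If its step has several moves, this
follows from connectedness. A single move that crossed no condition would
change $\ell$ but not $\alpha$, contrary to \eqref{eq:on-shell}.

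Place a token on each element of $I_1$, and carry the tokens along the moves,
step by step. The moves made by one token form its \emph{track}. The
\emph{stops} of the track are its starting point and the endpoints of its
moves. We regard stops of different tracks as distinct, even if they occupy the
same element of $[n]$.

\subsection{}\label{ss:ideal}
A \emph{selection} is a subset $\cA\subset\cM$ containing at most one move of
each track. It marks one stop on each of the $k$ tracks: the endpoint of the
selected move if there is one, and the starting point otherwise. We say that
$\cA$ \emph{violates} $c$ if fewer than $a_c$ of the marked stops lie in
$[m_c]$. Define
\[
\fa=\Bigl(\,\prod_{\beta\in\cA}x_\beta\ \Bigm|\
\cA\text{ is a selection that violates some }c\Bigr)
\subset\C[x_\beta\mid\beta\in\cM].
\]

For example, the minors of size two of a $3\times3$ matrix have the pole
$-9/2$. The corresponding chain has one step, with three moves crossing one
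cut, and $\fa=(x_1x_2,\,x_1x_3,\,x_2x_3)$.

\begin{proposition}\label{prop:facet}
The Newton polyhedron of $\fa$ has a facet whose primitive inner normal
$\gamma\in\Z_{\geq0}^{\cM}$ takes a value $N>0$ on that facet, with
$N\Re s_0\in\Z$.
\end{proposition}

\begin{proof}
Give each move of step $j$ the weight $h_j=u_1+\dots+u_j$. Put
\[
\delta_{cj}=d_{m_c}(I_j)-d_{m_c}(I_{j+1}),\qquad
\epsilon_{cj}=\alpha_c(I_j)-\alpha_c(I_{j+1}).
\]
Exactly $\delta_{cj}$ moves of step $j$ cross $c$. If all the moves crossing
$c$ are listed in order of their steps, then the first $\alpha_c(I_1)$ of them
include exactly $\epsilon_{cj}$ from step $j$. Call a set of moves crossing $c$
\emph{$c$-minimal} if it contains $\epsilon_{cj}$ moves of step $j$ for each
$j$. A track crosses $c$ at most once, so a $c$-minimal set is a selection, and
it violates $c$. Its weight is
\[
\sum_jh_j\epsilon_{cj}=\sum_ju_j\alpha_c(I_j).
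\]

No selection that violates $c$ has smaller weight. Indeed, for such a selection
at least $\alpha_c(I_1)$ tracks start in $[m_c]$ and have their marked stop
outside $[m_c]$. On each of these tracks the selected move is the one that
crosses $c$ or a later one.

By \eqref{eq:balance}, the weight has minimum $1$ on the Newton polyhedron. The
face where this minimum is attained contains the exponents of all $c$-minimal
sets with $c\in E$. The weight vector is a nonnegative combination of the inner
normals of the facets containing this face. So one of these facets has a
primitive normal $\gamma$ whose value $N$ on the facet is positive. We have
\[
\sum_{\beta\in\cA}\gamma_\beta=N
\qquad\text{for every $c$-minimal $\cA$ with }c\in E.
\]

If $c\in E$ is a cut of step $j$, then $0<\epsilon_{cj}<\delta_{cj}$. Given two
moves of this step that cross $c$, there is then a $c$-minimal set containing
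only the first, and it remains $c$-minimal when the first is exchanged for the
second. So $\gamma$ agrees on adjacent moves. By connectedness it takes a
single value $\gamma_j$ on the moves of step $j$, and
$N=\sum_j\gamma_j\epsilon_{cj}$ for all $c\in E$.

Finally put $\sigma_c=-\log_q|\tau_c|$. Then $\sum_c\sigma_c=\Re s_0$, and
$\sigma_c=0$ for $c\notin E$. By \eqref{eq:on-shell} we have
$\sum_c\sigma_c\alpha_c(I_j)=-\ell(I_j)$. Therefore
\[
N\Re s_0=\sum_j\gamma_j\sum_c\sigma_c\epsilon_{cj}
=\sum_j\gamma_j\bigl(\ell(I_{j+1})-\ell(I_j)\bigr)\in\Z.\qedhere
\]
\end{proof}

\section{Monodromy}\label{s:monodromy}

\subsection{}\label{ss:acampo}
From now on all varieties are complex. Let $Y\to X$ be the blowup of $\sI$. Let
$\tilde X\to X$ be a log resolution of $\sI$ that is an isomorphism over
$X\setminus\Omega$. We take it to be equivariant for the diagonal torus
\cite{kollar}. Write $\sum N_jD_j$ for the divisor of $\sI$ on $\tilde X$, put
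$D_j^\circ=D_j\setminus\bigcup_{i\neq j}D_i$, and let
$\psi\colon\tilde X\to Y$ be the induced map.

We need only one fact about Verdier monodromy, namely the formula of A'Campo
type proved by Van Proeyen and Veys \cite[\S3]{vv}. For a point $e$ of the
exceptional divisor of $Y$, the zeta function of monodromy at $e$ is, up to
inversion,
\begin{equation}\label{eq:acampo}
\prod_j\bigl(1-z^{N_j}\bigr)^{\chi(D_j^\circ\cap\psi^{-1}(e))}.
\end{equation}
In particular its zeros and poles are eigenvalues of monodromy. We say that
they occur \emph{over} the image of $e$ in $\Omega$.

Let $G_\Omega\subset\GL_n$ be the stabilizer of the flag
$V_{m_1}\subset\dots\subset V_{m_r}$. It preserves $\sI$, so the same
eigenvalues occur over all points of a $G_\Omega$-orbit.

\begin{lemma}\label{lem:realize}
Suppose that $m_{c+1}-m_c\geq k$ for all $c<r$. Then there exist $J\in\cB$ with
$W_J\in G_\Omega W_{I_1}$, and a subtorus $S$ of the diagonal torus, with the
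following property. The fixed locus of $S$ in $U_J$ is a coordinate subspace
$X'\cong\C^{\cM}$, and the restriction of $\sI$ to $X'$ is $\fa$.
\end{lemma}

\begin{proof}
The numbers $m_c$ divide $[n]$ into $r+1$ segments. We claim that there is an
injection $\iota$ from the set of all stops to $[n]$ that keeps each stop in
its segment. Every move crosses a condition, so each track has at most one stop
in each segment. An inner segment thus contains at most $k$ stops, and it has
at least $k$ elements. The stops in the first segment are starting points of
tracks, and those in the last segment are final points. In both cases they
already occupy distinct elements. This proves the claim.

Let $J$ be the image of the starting points. It has as many elements as $I_1$
in each segment, so $W_J\in G_\Omega W_{I_1}$. Let $S=(\C^\times)^k$, with one
factor for each track. That factor scales the basis vectors indexed by the
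images of the stops of the track, and fixes the other basis vectors. A plane in
$U_J$ is fixed by $S$ exactly when it is spanned by vectors
\[
e_{\iota(\text{start})}+\sum_{\beta}x_\beta\,
e_{\iota(\text{endpoint of }\beta)},
\]
one for each track, where $\beta$ runs over the moves of the track. The nonzero
Pl\"ucker coordinates on this locus are, up to sign, the monomials of the
selections. Such a coordinate is one of the generators of $\sI_c$ exactly when
the selection violates $c$.
\end{proof}

\begin{lemma}\label{lem:localize}
In the situation of Lemma~\ref{lem:realize}, let $N$ be as in
Proposition~\ref{prop:facet}. Then all $N$th roots of unity are eigenvalues of
monodromy over some point of $X'\cap\Omega$.
\end{lemma}

\begin{proof}
We work over $U_J$. The fixed locus of $S$ in $\tilde X$ is smooth, and exactly
one of its components meets the complement of $\bigcup D_j$. This component is
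the closure $\tilde X'$ of $X'\setminus\Omega$. Near a point of $\tilde X'$,
choose local coordinates that are eigenfunctions of $S$ and include equations
for the $D_j$ through that point. These equations do not vanish identically on
$\tilde X'$, so they have weight zero. Hence $\tilde X'$ is transverse to all
intersections of the $D_j$. It is a log resolution of $\fa$, with the same
multiplicities $N_j$.

Let $Y'$ be the normalization of the blowup of $\fa$. The restriction of $\psi$
factors as $\tilde X'\to Y'\to Y$, where the first map is proper and birational
and the second is finite. The facet of Proposition~\ref{prop:facet} corresponds
to a toric divisor $D\subset Y'$ along which $\fa$ has order $N$. Outside a
closed subset of $Y'$ of codimension at least two, the map $\tilde X'\to Y'$ is
an isomorphism and no two of the $D_j$ meet. Choose $e$ in the image of $D$ but
not in the image of this subset. Then $\psi^{-1}(e)\cap\tilde X'$ is finite,
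and it contains a point of some $D_j^\circ$ with $N_j=N$.

The point $e$ is fixed by $S$. At $e$ the line bundle $\sI\sO_Y$ is generated
by a Pl\"ucker coordinate, regarded as a function on $U_J$, that does not
vanish identically on $X'$. Such a function is $S$-invariant, so $S$ acts
trivially on the fiber of this bundle at $e$. Now let $p$ be any fixed point in
$D_j^\circ\cap\psi^{-1}(e)$. Then $S$ acts trivially on the $N_j$th power of
the conormal line of $D_j$ at $p$, and hence on the line itself. The component
of the fixed locus through $p$ is therefore not contained in $D_j$. It is not
contained in any other $D_i$ either, so it is $\tilde X'$.

The Euler characteristic of a variety with a torus action equals that of its
fixed locus. Thus the exponent $\chi(D_j^\circ\cap\psi^{-1}(e))$ in
\eqref{eq:acampo} is the number of points of
$D_j^\circ\cap\psi^{-1}(e)\cap\tilde X'$. All these exponents are nonnegative,
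and one with $N_j=N$ is positive.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\Omega$ be wide, let $K$ be any nonarchimedean local field, and let $s_0$
be a pole of $Z_I$. Then $\exp(2\pi i\Re s_0)$ is an eigenvalue of the Verdier
monodromy of $(X,\Omega)$ over points of $\Omega(\C)$ arbitrarily close to
$W_I$.
\end{theorem}

\begin{proof}
Passing to annihilators and reversing the basis replaces $k$ by $n-k$ and each
$m_c$ by $n-m_c$. This isomorphism is defined over $\Z$ and permutes the
Pl\"ucker coordinates up to sign. So we may assume that $m_{c+1}-m_c\geq k$ for
all $c<r$.

Propositions~\ref{prop:pole} and~\ref{prop:facet} give a chain with
$I\leq I_1$ and an integer $N$ for which $\exp(2\pi i\Re s_0)$ is an $N$th root
of unity. By Lemma~\ref{lem:localize} it is an eigenvalue over a point
$W\in X'$, and hence over every point of $G_\Omega W$. The closure of the orbit
of $W$ under the diagonal torus contains $W_J$. So the closure of $G_\Omega W$
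contains $W_{I_1}$, and with it the closure of $C_{I_1}$. The latter contains
$W_I$.
\end{proof}

\begin{corollary}\label{cor:matrices}
Let $n_1,\dots,n_r$ be positive integers with $n_{c+1}\geq n_c+k$, and let
$1\leq t_c\leq\min(k,n_c)$. Consider the ideal generated, for $c=1,\dots,r$, by
the minors of size $t_c$ in the first $n_c$ columns of a generic
$k\times n_r$ matrix. Then every pole $s_0$ of its Igusa zeta function gives an
eigenvalue $\exp(2\pi i\Re s_0)$ of its Verdier monodromy.
\end{corollary}

\begin{proof}
Take $n=k+n_r$ and the conditions $\dim(W\cap V_{n-n_c})\geq k-t_c+1$. They
define a wide Schubert variety. After the columns are reversed, its ideal on
the chart $U_{[k]}$ is the given one. The integral over $U_{[k]}(\fo)$ is a sum
over residue discs, and so it is a linear combination of the $Z_I$. Since
$W_{[k]}$ lies in the closure of every $B$-orbit, every eigenvalue for
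$(X,\Omega)$ occurs over this chart.
\end{proof}

\end{document}
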